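\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\tsto}{\overset{2}{\rightharpoonup}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sharp conditions for parabolic relaxation]{Sharp Conditions for the Parabolic Relaxation of Multi-D Semilinear Hyperbolic Systems}
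\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the finite energy solutions of
$$W_t+\frac1\eps A(x,D)W=\frac1{\eps^2}B(x,W)+\frac1\eps D(x,W)+E(x,W)$$
converge strongly as $\eps\downarrow0$. Donatelli and Marcati proved local convergence when the block of $A$ acting among the conserved variables vanishes and the block coupling them to the damped variables is elliptic. We assume neither.
\begin{itemize}
\item[(i)] We find a condition on $A$ alone which is necessary and sufficient for local strong compactness, modulo explicit time oscillations, from all bounded sets of $L^2$ data, and we identify the limit. The condition is strictly weaker than that of Shizuta and Kawashima. For constant coefficients it becomes a criterion on matrices.
\item[(ii)] For strongly convergent compatible data, the conserved variables converge in $C([0,T];L^2)$ and the fluxes converge strongly.
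\item[(iii)] We show that the condition cannot be omitted, even for fixed data and smooth nonlinearities with bounded derivatives.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the limit $\eps\downarrow0$ in the semilinear hyperbolic system
\begin{equation}\label{full}
W_t+\frac1\eps A(x,D)W=\frac1{\eps^2}B(x,W)+\frac1\eps D(x,W)+E(x,W),
\end{equation}
where $x\in\R^d$, $W\in\R^N$ and $A$ is a pseudodifferential operator of order one. The unknown splits as $W=(u,z)$ into $k$ conserved variables and $N-k$ variables damped by $B$, and $A$ splits accordingly into blocks $M^{ij}$. We ask for which operators $A$ the solutions converge strongly when the data are large and only square integrable.

The scaling comes from the diffusive limits of discrete velocity models in kinetic theory. Their study goes back to Kurtz \cite{Ku} and McKean \cite{McK}, and it was continued with compensated compactness by Lions and Toscani \cite{LT} and by Marcati and Rubino \cite{MR}, among others. For \eqref{full} the basic result is due to Donatelli and Marcati \cite{DM}. Besides a block diagonal symmetrizer and a dissipativity condition, they assume
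\begin{equation}\label{DM}
M^{11}=0,\qquad M^{21}(x,\xi)\ \text{is injective for }\xi\neq0 .
\end{equation}
These are (S.1) and (B.2) in the arXiv version of \cite{DM}, and the second forces $k\le N/2$. They prove that, along a subsequence, $u$ converges strongly in $L^2_{loc}$ and $z/\eps$ converges weakly to a solution of a parabolic system.

The later general theory deals with regular solutions. Lattanzio and Yong \cite{LY} justified the asymptotic expansion in $H^s$. Peng and Wasiolek \cite{PW} observed that the limit may carry differential constraints, and justified the expansion whenever a smooth approximate solution exists. For a particular constrained limit see Brenier, Natalini and Puel \cite{BNP}. The convergence criteria recently collected by Ma and Zhao \cite{MZ} still require $M^{11}$ to vanish at equilibrium. So does Danchin's theory \cite{Da} for small data in critical Besov spaces, which also assumes the Shizuta--Kawashima condition \cite{SK}; see \cite{CD,CPS} for convergence rates in fluid models. Lattanzio and Tzavaras \cite{LTz} used relative entropy to prove convergence towards a smooth limit. These works allow quasilinear systems, which we do not, but they require a regular solution. In the hyperbolic scaling, an optimal condition for linear systems with constant coefficients was found by Jin and Li \cite{JL}.

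We remain in the finite energy setting of \cite{DM} and remove both conditions \eqref{DM}. In their place we put a condition (K), which asks that weakly damped quasimodes of $A$ be locally compact. Under (K), a subsequence of $u$ is strongly asymptotic to a sum $\sum_\omega e^{i\omega t/\eps}U_\omega(x,t)$ governed by a constrained and averaged parabolic system (Theorem \ref{local}). Conversely, this conclusion for all bounded data implies (K), for every nonlinearity for which the Cauchy problem is solvable (Theorem \ref{nec}). We also strengthen the convergence: already under the hypotheses of \cite{DM}, $u$ converges in $C([0,T];L^2(\R^d))$ and $z/\eps$ converges strongly in $L^2$ (Corollary \ref{corDM}). For constant coefficients, (K) holds as soon as $M^{11}(\xi)$ and $M^{21}(\xi)$ have no common null vector.

One might hope that for fixed data no condition of this kind is needed. This is true when the limit system is semilinear, and when it has Lipschitz coefficients and a solution with bounded flux (Theorem \ref{strong}, Corollary \ref{semi}). In general it is false (Theorem \ref{counter}). We keep the growth conditions of \cite{DM} on the nonlinear terms, and we do not address rates or uniqueness for the quasilinear limit.

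Several ideas are borrowed. The filtering of fast oscillations is due to Schochet \cite{Sc}. The RAGE theorem was used to dispose of continuous spectrum in \cite{FGN,DFN}. The role of eigenfunctions with finite dissipation was discovered by Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} for linear advection and diffusion. The passage from stationary to time dependent estimates is familiar in control theory \cite{BZ}.

The paper is organized as follows. Section 2 collects notation and tools. Section 3 states the hypotheses and describes the limit system. Section 4 contains the estimates, the convergence theorems and their converse. Section 5 treats constant coefficients, and Section 6 gives examples and the counterexample.

\section{Preliminary material}
We use the following conventions.
\begin{itemize}
\item[\bf(a)] $L^2$ is the space of square integrable complex vector functions on $\R^d$. Its scalar product $(\cdot,\cdot)$ is linear in the first argument. An operator is \emph{real} if it preserves real functions.
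\item[\bf(b)] $T>0$ is fixed and $0<\eps\le1$. For functions of $(x,t)$, $L^2_{loc}$ means $L^2_{loc}(\R^d\times[0,T])$. Constants $C$ do not depend on $\eps$.
\item[\bf(c)] Vectors of $\C^N$ are written $X=(X^I,X^{II})\in\C^k\times\C^{N-k}$.
\item[\bf(d)] $OPS^m_{1,0}$ and $OPS^m$ are the standard and the classical pseudodifferential operators of order $m$. For $A\in OPS^1_{1,0}$ we put $D(A)=\{X\in L^2:AX\in L^2\}$.
\end{itemize}

We need three known results.

\begin{theorem}[Friedrichs' lemma, {\cite[Chapter II]{Ta}}]\label{Fr}
If $A\in OPS^1_{1,0}$, the Schwartz functions are dense in $D(A)$ for the graph norm. In particular, if $A$ is formally skew-adjoint, it is skew-adjoint on $D(A)$.
\end{theorem}

\begin{theorem}[Tartar \cite{Tar}, G\'erard \cite{Ge}]\label{Hm}
Let $Y_n\wto0$ in $L^2$. Along a subsequence there is a measure $\mu$ on $\R^d\times S^{d-1}$, with values in the nonnegative Hermitian matrices, such that $(\mathcal PY_n,Y_n)\to\int\tr(p\,d\mu)$ for every $\mathcal P\in OPS^0$ with compactly supported kernel and principal symbol $p$. If $\mu=0$, then $Y_n\to0$ in $L^2_{loc}$.
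\end{theorem}

\begin{theorem}[Lions, {\cite[Chapters 1 and 3]{LM}}]\label{Li}
Let $\cV\subset\cH$ be a dense continuous inclusion of separable Hilbert spaces. If $y\in L^2(0,T;\cV)$ and $y'\in L^2(0,T;\cV')$, then $y\in C([0,T];\cH)$ and $\frac d{dt}\|y\|_\cH^2=2\re\langle y',y\rangle$. If $\mathcal A:\cV\to\cV'$ is bounded and $\re\langle\mathcal Ay,y\rangle\ge c\|y\|_\cV^2-C\|y\|_\cH^2$ with $c>0$, then $y'+\mathcal Ay=f$ has a unique solution in this class for given $f\in L^2(0,T;\cV')$ and $y(0)\in\cH$.
\end{theorem}

Time oscillations will be described by two-scale convergence \cite{Ng,Al} in its almost periodic form (compare \cite{CG}). Let $\Gamma$ be a countable subgroup of $\R$. Its dual group $\G$ is compact and metrizable, with Haar probability measure $d\theta$ and characters $e_\omega$, $\omega\in\Gamma$. Define $\theta_s\in\G$ by $e_\omega(\theta_s)=e^{i\omega s}$, and write $Y_\omega=\int_\G Y\bar e_\omega\,d\theta$. We set
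$$\cT=L^2(0,T;C(\G;L^2)),\qquad \Psi^\eps(t)=\Psi(t,\theta_{t/\eps})\quad\text{for }\Psi\in\cT .$$
The norms of $L^2(0,T;L^2)$ and of $L^2((0,T)\times\G;L^2)$ are both denoted by $\|\cdot\|_T$. For $y_\eps$ bounded in the first space and $Y$ in the second, $y_\eps\tsto Y$ means
$$\int_0^T(y_\eps,\Psi^\eps)\,dt\longrightarrow\int_0^T\!\!\int_\G(Y,\Psi)\,d\theta\,dt\qquad\text{for all }\Psi\in\cT .$$
If $\Gamma=\{0\}$, then $\G$ is a point and this is weak convergence.

\begin{lemma}\label{ts}
\emph{(i)} If $\Psi\in\cT$, then $\Psi^\eps\tsto\Psi$; in particular $\|\Psi^\eps\|_T\to\|\Psi\|_T$.

\emph{(ii)} Every bounded sequence $y_\eps$ has a two-scale convergent subsequence.

\emph{(iii)} Let $y_\eps,y'_\eps$ be real and bounded in $L^2(0,T;L^2)$, with $y_\eps-y_\eps'\to0$ in $L^2_{loc}$. If $c$ is bounded and continuous and $\Psi\in\cT$, then $\|(c(x,y_\eps)-c(x,y'_\eps))\Psi^\eps\|_T\to0$.
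\end{lemma}
\begin{proof}
The Bochner--Fej\'er kernels are nonnegative trigonometric polynomials of mean one which form an approximate identity on $\G$. Hence the finite sums $\sum e_\omega\psi_\omega(x,t)$ are dense in $\cT$ and in $L^2((0,T)\times\G;L^2)$. Since $\|\Psi^\eps\|_T\le\|\Psi\|_\cT$, it is enough to consider such sums. Then (i) is the Riemann--Lebesgue lemma. For (ii), extract weak limits of $e^{-i\omega t/\eps}y_\eps$ for all $\omega\in\Gamma$; by (i), the resulting functional on finite sums is bounded for $\|\cdot\|_T$. In (iii) the first factor is bounded and tends to zero locally in measure, because $c$ is uniformly continuous on compact sets. Since $|\Psi^\eps|\le\sum|\psi_\omega|$, dominated convergence applies.
\end{proof}

\section{The general framework}
\subsection{The system in block form}
We write \eqref{full} as
\begin{equation}\label{sys}
\left\{\begin{aligned}
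u_t+\frac1\eps(M^{11}u+M^{12}z)&=\frac1\eps b(x,W)z+E^I(x,W),\\
z_t+\frac1\eps(M^{21}u+M^{22}z)&=-\frac1{\eps^2}a(x,W)z+\frac1\eps g(x,W)+E^{II}(x,W),
\end{aligned}\right.
\end{equation}
and assume:
\begin{itemize}
\item[\bf(H.1)] $A=(M^{ij})\in OPS^1_{1,0}$ is real and, with domain $D(A)$, generates a strongly continuous group on $L^2$.
\item[\bf(H.2)] The real matrices $a,b$ are bounded and continuous. The real functions $g,E$ are continuous, Lipschitz in $W$ uniformly in $x$, and vanish at $W=0$.
\end{itemize}
A \emph{solution} is a real $W\in C([0,T];L^2)$ satisfying Duhamel's formula. If $az$ and $bz$ are uniformly Lipschitz in $W$, there is exactly one for each datum. Our convergence theorems apply to any solutions.

Put $v=z/\eps$, $c=\binom{b}{-a}$ and $\ell=(E^I,g)$. Then \eqref{sys} reads
\begin{gather}
\eps W_t+AW=(\eps f,h),\label{lin}\\
(f,h)=c(x,W)v+\ell(x,W)+\eps\,(0,E^{II}(x,W)).\label{fh}
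\end{gather}

\subsection{Symmetrizer and dissipativity}
Our other standing hypotheses are the following.
\begin{itemize}
\item[\bf(H.3)] There are real bounded self-adjoint operators $R=\operatorname{diag}(R_{11},R_{22})$ and $S$ on $L^2$, with $R$ positive and invertible, such that $\re(RAX,X)=(SX,X)$ on $D(A)$ and $S^{11}\ge0$.
\item[\bf(H.4)] There is $\lambda>0$ such that $(R_{22}\,a(\cdot,W)y,y)\ge\lambda(R_{22}y,y)$ for all real $W,y\in L^2$.
\end{itemize}
From now on (H.1)--(H.4) are in force, and $L^2$ carries the equivalent scalar product $\langle X,Y\rangle=(RX,Y)$, with norm $\|\cdot\|$ and adjoint $\dagger$. Let $\Sigma=R^{-1}S$. The operator $A-\Sigma$ is skew-symmetric and generates a group, so it is skew-adjoint. Thus $A^\dagger=2\Sigma-A$, with domain $D(A)$.

\begin{remark}\label{compare}
This framework contains that of \cite{DM}. There $B=(0,Q)$, the functions $Q$ and $D^I$ vanish at $z=0$, and one takes
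$$a=-\int_0^1\partial_zQ(x,u,sz)\,ds,\qquad b=\int_0^1\partial_zD^I(u,sz)\,ds,\qquad g=D^{II}.$$
The symmetrizer $R$, made positive by a lower order correction, and $S=\frac12(RA+(RA)^*)$ belong to $OPS^0_{1,0}$. Theorem \ref{Fr} applied to $RA-S$, together with Stone's theorem, gives the group in (H.1), and $M^{11}=0$ gives $S^{11}=0$. With the normalization $R_{22}\ge I$ implicit in the energy estimate of \cite{DM}, their condition (D) yields $(R_{22}ay,y)\ge\frac{\lambda_0}2(y,y)$, hence (H.4).
\end{remark}

\subsection{The compactness condition}
We call $X_n\in D(A)$ a \emph{quasimode sequence} if there are $\omega_n\in\R$ such that, with $G_n=(A+i\omega_n)X_n$,
$$X_n\text{ and }G_n\text{ are bounded in }L^2,\qquad X_n^{II}\to0\text{ and }G_n^I\to0\text{ in }L^2 .$$
Equivalently, $\cN_{\eps_n,\omega_n}(X_n)$ is bounded for some $\eps_n\to0$ and $\omega_n\in\R$, where
$$\cN_{\eps,\omega}(X)^2=\|X\|^2+\|G^{II}\|^2+\eps^{-2}\big(\|X^{II}\|^2+\|G^I\|^2\big),\qquad G=(A+i\omega)X .$$
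The following condition replaces \eqref{DM}. It is assumed only where stated.
\begin{itemize}
\item[\bf(K)] Every quasimode sequence is relatively compact in $L^2_{loc}(\R^d)$.
\end{itemize}
For $\omega\in\R$ let
$$\cV_\omega=\{\phi\in L^2:\ M^{11}\phi=-i\omega\phi,\ M^{21}\phi\in L^2\},$$
with the graph norm of $M^{21}$, and let $\cH_\omega$ be its closure in $L^2$. Set $\cB=M^{21}-2\Sigma^{21}$.

\begin{lemma}\label{V}
\emph{(i)} If $\phi\in\cV_\omega$, then $A^\dagger(\phi,0)=(i\omega\phi,-\cB\phi)$. The spaces $\cH_\omega$ are mutually orthogonal.

\emph{(ii)} Let $X_n\wto X$ be a quasimode sequence with $\omega_n\to\omega\in[-\infty,\infty]$. Then $X\in\cV_\omega\times\{0\}$ if $\omega$ is finite, and $X=0$ otherwise.
\end{lemma}
\begin{proof}
We have $\langle\Sigma^{11}\phi,\phi\rangle=\re\langle M^{11}\phi,\phi\rangle=0$ and $\Sigma^{11}\ge0$. Hence $\Sigma^{11}\phi=0$, which gives the formula. Pairing it with $(\phi',0)$, where $\phi'\in\cV_{\omega'}$, gives $(\omega-\omega')\langle\phi',\phi\rangle=0$. For (ii), pass to the limit in $(A+i\omega_n)X_n=G_n$ in the sense of distributions, after dividing by $\omega_n$ if $\omega$ is infinite.
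\end{proof}

In particular $\Lambda=\{\omega:\cV_\omega\ne\{0\}\}$ is countable. We let $\Gamma$ be the group it generates, $\cH=\bigoplus\cH_\omega$, and $P$ the orthogonal projection onto $\cH$.

\subsection{The limit system}
Formally one inserts $u=U(t,\theta_{t/\eps})$ and $v=V(t,\theta_{t/\eps})$ in \eqref{lin}. This suggests the following definition. Let $\cZ$ be the linear space of real quadruples $Z=(U,V,F,H)\in L^2((0,T)\times\G;L^2)$ such that, for some real $u_0\in\cH$ (the \emph{datum}), all $\omega\in\Gamma$ and almost all $t$,
\begin{gather}
U_\omega(t)\in\cV_\omega,\qquad M^{21}U_\omega=H_\omega,\label{L1}\\
\langle U_\omega(t),\phi\rangle=\langle u_0,\phi\rangle+\int_0^t\big(\langle V_\omega,\cB\phi\rangle+\langle F_\omega,\phi\rangle\big)\,ds\qquad(\phi\in\cV_\omega).\label{L2}
\end{gather}
We say that $(U,V)$ \emph{solves the limit system} if $(U,V,F,H)\in\cZ$ with
\begin{equation}\label{L3}
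(F,H)=c(x,U,0)V+\ell(x,U,0).
\end{equation}
If $\Lambda\subset\{0\}$, there is no variable $\theta$, and this is the weak form of
\begin{equation}\label{par}
\begin{gathered}
U_t+P\big(M^{12}V-b(x,U,0)V-E^I(x,U,0)\big)=0,\qquad M^{11}U=0,\\
a(x,U,0)V=g(x,U,0)-M^{21}U .
\end{gathered}
\end{equation}
If $M^{11}=0$, then $\Lambda=\{0\}$, $P=I$, and \eqref{par} is the parabolic system of \cite{DM}.

Both the original and the limit energy balance involve the quadratic form
$$q(u,v,f,h)=\langle f,u\rangle+\langle h-2\Sigma^{21}u,v\rangle,\qquad Q_t(Z)=\int_0^t\!\!\int_\G q(Z)\,d\theta\,ds .$$

\begin{lemma}\label{limE}
If $Z\in\cZ$, then $\sum_\omega\sup_t\|U_\omega(t)\|^2<\infty$ and $U\in C([0,T]\times\G;L^2)$. The norm $\|U(t,\theta)\|$ does not depend on $\theta$, and
\begin{equation}\label{E0}
\tfrac12\|U(t)\|^2=\tfrac12\|u_0\|^2+Q_t(Z).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{L1} and \eqref{L2}, Theorem \ref{Li} applies to $U_\omega$ and the pair $\cV_\omega\subset\cH_\omega$. So $U_\omega$ is continuous, $U_\omega(0)$ is the projection of $u_0$ on $\cH_\omega$, and
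$$\tfrac12\tfrac d{dt}\|U_\omega\|^2=\re\big(\langle V_\omega,H_\omega-2\Sigma^{21}U_\omega\rangle+\langle F_\omega,U_\omega\rangle\big).$$
By Parseval's identity the right sides are absolutely summable in $L^1(0,T)$, with sum $\int_\G q(Z)\,d\theta$. The terms of $U=\sum e_\omega U_\omega$ are orthogonal in $L^2$, so the series converges uniformly, and all the assertions follow.
\end{proof}

\section{Energy estimates and convergence}
\subsection{Uniform estimates}
Let $W=(u,\eps v)$ be a real solution of \eqref{lin}, with arbitrary $f,h\in L^2(0,T;L^2)$. Since $A-\Sigma$ is skew-adjoint,
$$\tfrac12\tfrac d{dt}\|W\|^2=\langle f,u\rangle+\langle h,v\rangle-\eps^{-1}\langle\Sigma W,W\rangle .$$
As $\Sigma^{11}\ge0$, we obtain
\begin{equation}\label{E}
\tfrac12\tfrac d{dt}\|W\|^2\le q(u,v,f,h)+C\eps\|v\|^2,\qquad\text{where }\ \eps\|v\|^2\le\|W\|\,\|v\| .
\end{equation}
For a solution $W_\eps=(u_\eps,\eps v_\eps)$ of \eqref{sys} we write $\zeta_\eps=(u_\eps,v_\eps,f_\eps,h_\eps)$.

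\begin{proposition}\label{weak}
Let $W_\eps$ be a sequence of solutions with $\eps\to0$ and $W_\eps(0)\wto(u_0,z_0)$ in $L^2$. Then $\sup_t\|W_\eps(t)\|+\|\zeta_\eps\|_T\le C$. Along a subsequence, $\zeta_\eps\tsto Z=(U,V,F,H)\in\cZ$ with datum $Pu_0$, and for every $\omega\in\Gamma$
\begin{equation}\label{unif}
\langle e^{-i\omega t/\eps}u_\eps(t),\phi\rangle\longrightarrow\langle U_\omega(t),\phi\rangle
\end{equation}
uniformly for $t\in[0,T]$ and for $\phi$ in compact subsets of $\cH_\omega$.
\end{proposition}
\begin{proof}
By \eqref{fh}, (H.2) and (H.4), the right side of \eqref{E} is at most $-\frac\lambda2\|v_\eps\|^2+C\|W_\eps\|^2$. Gronwall's lemma gives the bounds, and Lemma \ref{ts} gives a two-scale limit $Z$. Multiplying \eqref{lin} by $e^{-i\omega t/\eps}$ and passing to the limit in distributions, we find $(A+i\omega)(U_\omega,0)=(0,H_\omega)$. This is \eqref{L1}. For $\phi\in\cV_\omega$, Lemma \ref{V} gives
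$$\frac d{dt}\langle e^{-i\omega t/\eps}u_\eps,\phi\rangle=e^{-i\omega t/\eps}\big(\langle v_\eps,\cB\phi\rangle+\langle f_\eps,\phi\rangle\big).$$
The right side converges weakly in $L^2(0,T)$. This proves \eqref{L2}, and \eqref{unif} for such $\phi$. The general case follows from the bound on $u_\eps$.
\end{proof}

\subsection{Local strong convergence}
Recall that $U^\eps(t)=\sum_\omega e^{i\omega t/\eps}U_\omega(t)$. If $\Lambda\subset\{0\}$, then $U^\eps=U$.

\begin{theorem}\label{local}
Assume (K). Let $W_\eps$ be a sequence of solutions with $\eps\to0$ and $W_\eps(0)\wto(u_0,z_0)$ in $L^2$. Then there is a solution $(U,V)$ of the limit system with datum $Pu_0$ such that, along a subsequence,
\begin{equation}\label{loc}
u_\eps-U^\eps\longrightarrow0\quad\text{in }L^2_{loc},\qquad v_\eps\tsto V .
\end{equation}
\end{theorem}
\begin{proof}
Take the subsequence and the limit $Z$ of Proposition \ref{weak}, and put $w_\eps=u_\eps-U^\eps$.

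\emph{Step 1: reduction to stationary estimates.} For a bounded linear map $K$ from $L^2$ to a Hilbert space, let
$$\sigma_\eps(K)=\sup\{\|KX\|:\ X\in D(A),\ \omega\in\R,\ \cN_{\eps,\omega}(X)\le1\}.$$
Let $\vartheta\in C_c^\infty(0,T)$ and let $X(\tau)$ be the Fourier transform in time of $\vartheta W_\eps$. Then $(A+i\eps\tau)X(\tau)$ is the transform of $\vartheta\,(\eps f_\eps,h_\eps)+\eps\vartheta'W_\eps$. By Plancherel's theorem, $\int\cN_{\eps,\eps\tau}(X(\tau))^2d\tau\le C_\vartheta$. Therefore
\begin{equation}\label{transfer}
\|KW_\eps\|_T\le C_\vartheta\,\sigma_\eps(K)+C\|K\|\,\|1-\vartheta\|_{L^2(0,T)} .
\end{equation}

\emph{Step 2: compact operators.} Let $\phi\perp\cH$ and $KX=\langle X^I,\phi\rangle$. By Lemma \ref{V}(ii), $KX_n\to0$ for every quasimode sequence, so $\sigma_\eps(K)\to0$. By \eqref{transfer}, $\langle w_\eps,\phi\rangle=\langle u_\eps,\phi\rangle\to0$ in $L^2(0,T)$. For $\phi\in\cH_\omega$ we also have $\langle w_\eps,\phi\rangle\to0$, by \eqref{unif}. These vectors $\phi$ span a dense subspace, and $w_\eps$ is bounded. Approximation by operators of finite rank now gives
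\begin{equation}\label{low}
\|Kw_\eps\|_T\to0\qquad\text{for every compact }K .
\end{equation}

\emph{Step 3: high frequencies.} Fix $\chi\in C_c^\infty(\R^d)$. Let $J_m$ be a mollifier at scale $1/m$, and let $K_m=(I-J_m)\chi$. By (K), $K_{m_n}X_n\to0$ for every quasimode sequence and every $m_n\to\infty$. Thus $\sigma_\eps(K_m)\to0$ as $(\eps,m)\to(0,\infty)$, and \eqref{transfer} gives
\begin{equation}\label{high}
\lim_{m\to\infty}\limsup_{\eps\to0}\|K_mW_\eps\|_T=0 .
\end{equation}
The range of $U$ is compact in $L^2$ by Lemma \ref{limE}, so $\|K_mU^\eps\|_T\to0$ as $m\to\infty$, uniformly in $\eps$. Since $J_m\chi$ is compact, \eqref{low} and \eqref{high} imply $\|\chi w_\eps\|_T\to0$.

\emph{Step 4: the nonlinear terms.} We now know that $W_\eps-(U^\eps,0)\to0$ in $L^2_{loc}$. Let $\Psi=e_\omega\psi$ with $\psi\in C_c^\infty(\R^d\times(0,T))$. Since $U$ is continuous, $c(x,U,0)^T\Psi$ and $\ell(x,U,0)$ belong to $\cT$. By Lemma \ref{ts}(iii),
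$$\int_0^T(c(x,W_\eps)v_\eps,\Psi^\eps)\,dt=\int_0^T\big(v_\eps,(c(x,U,0)^T\Psi)^\eps\big)\,dt+o(1),$$
so $c(x,W_\eps)v_\eps\tsto c(x,U,0)V$. Since $\ell$ is Lipschitz, Lemma \ref{ts}(i) gives $\ell(x,W_\eps)\tsto\ell(x,U,0)$. This proves \eqref{L3}.
\end{proof}

\subsection{Convergence in the energy norm}
We use a relative energy in the spirit of \cite{LTz}. The identity \eqref{E0} takes the place of any smoothness of the limit. Condition (K) is not assumed here.

\begin{theorem}\label{strong}
Let $(U,V)$ solve the limit system with datum $u_0\in\cH$, and let $W_\eps$ be solutions with $W_\eps(0)\to(u_0,0)$ in $L^2$. Assume one of the following:
\begin{itemize}
\item[\bf(a)] $u_\eps-U^\eps\to0$ in $L^2_{loc}$;
\item[\bf(b)] there is $\kappa\in L^2(0,T)$ such that, for almost all $(x,t,\theta)$ and all $u,u'\in\R^k$,
$$|(c(x,u,0)-c(x,u',0))V(x,t,\theta)|\le\kappa(t)|u-u'| .$$
\end{itemize}
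Then
\begin{equation}\label{glob}
\sup_{[0,T]}\|W_\eps-(U^\eps,0)\|\to0,\qquad\|v_\eps-\Phi^\eps\|_T\to\|V-\Phi\|_T\quad\text{for all }\Phi\in\cT .
\end{equation}
If $\Lambda\subset\{0\}$, this means $W_\eps\to(U,0)$ in $C([0,T];L^2)$ and $v_\eps\to V$ in $L^2(0,T;L^2)$.
\end{theorem}
\begin{proof}
It suffices to prove \eqref{glob} along a subsequence of any given sequence. We may therefore assume that $\zeta_\eps\tsto Z_*=(U_*,V_*,F_*,H_*)\in\cZ$, as in Proposition \ref{weak}. Let $Z=(U,V,F,H)$ be given by \eqref{L3}. Then $Z_*-Z\in\cZ$ has datum $0$.

Fix $\delta\in(0,1)$ and a Bochner--Fej\'er mean $\widetilde V$ of $V$ with $\|V-\widetilde V\|_T\le\delta$. Put
$$\Psi=\big(U,\ \widetilde V,\ c(x,U,0)\widetilde V+\ell(x,U,0)\big)\in\cT,$$
so that $\|Z-\Psi\|_T\le C\delta$. Let $Y_\eps=W_\eps-(U^\eps,0)$ and $y_\eps=v_\eps-\widetilde V^\eps$. Below, $C$ is independent of $\delta$, and $o(1)$ is uniform in $t$ for fixed $\delta$. We write
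$$\tfrac12\|Y_\eps(t)\|^2-\int_0^tq(\zeta_\eps-\Psi^\eps)\,ds=I_1+I_2+I_3,$$
where
\begin{align*}
I_1&=\tfrac12\|W_\eps(t)\|^2-\int_0^tq(\zeta_\eps)\,ds\ \le\ \tfrac12\|U_*(t)\|^2-Q_t(Z_*)+o(1),\\
I_2&=\tfrac12\|U(t)\|^2-\langle u_\eps(t),U^\eps(t)\rangle=\tfrac12\|U(t)\|^2-\langle U_*(t),U(t)\rangle+o(1),\\
I_3&=\int_0^t\big(q(\zeta_\eps)-q(\zeta_\eps-\Psi^\eps)\big)\,ds=Q_t(Z_*)-Q_t(Z_*-\Psi)+o(1).
\end{align*}
The first line follows from \eqref{E}, the convergence of the data, and \eqref{E0} for $Z_*$. The second follows from \eqref{unif} and the uniform convergence of $\sum e_\omega U_\omega$. In the third the integrand is affine in $\zeta_\eps$, so two-scale convergence gives the limit for each $t$. The limit is uniform because the integrals are equicontinuous in $t$.

Adding, and using \eqref{E0} for $Z_*-Z$, we get
$$I_1+I_2+I_3\le Q_t(Z_*-Z)-Q_t(Z_*-\Psi)+o(1)\le C\delta+o(1).$$
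The last two components of $\zeta_\eps-\Psi^\eps$ are
$$c(x,W_\eps)y_\eps+r_\eps+\ell(x,W_\eps)-\ell(x,U^\eps,0)+\eps\,(0,E^{II}(x,W_\eps)),$$
where $r_\eps=(c(x,W_\eps)-c(x,U^\eps,0))\widetilde V^\eps$. By (H.2) and (H.4),
$$q(\zeta_\eps-\Psi^\eps)\le-\tfrac\lambda2\|y_\eps\|^2+C\big(\|Y_\eps\|^2+\|r_\eps\|^2+\eps^2\big).$$
Consequently
$$\|Y_\eps(t)\|^2+\lambda\int_0^t\|y_\eps\|^2ds\le C\int_0^t\big(\|Y_\eps\|^2+\|r_\eps\|^2\big)ds+C\delta+o(1).$$

In case (a), $\|r_\eps\|_T\to0$ by Lemma \ref{ts}(iii). In case (b), $\widetilde V$ satisfies the same bound as $V$, since it is an average of translates of $V$ in $\theta$. Hence
$$\|r_\eps\|\le C\kappa\|Y_\eps\|+\|(c(x,W_\eps)-c(x,u_\eps,0))\widetilde V^\eps\|,$$
and the last term tends to zero in $L^2(0,T)$ by the same lemma. In both cases Gronwall's lemma gives
$$\limsup_{\eps\to0}\Big(\sup_t\|Y_\eps\|^2+\|v_\eps-\widetilde V^\eps\|_T^2\Big)\le C\delta .$$
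Since $\|\widetilde V^\eps-\Phi^\eps\|_T\to\|\widetilde V-\Phi\|_T$ and $\delta$ is arbitrary, \eqref{glob} follows.
\end{proof}

\begin{corollary}\label{iff}
The subsequence in Theorem \ref{local} satisfies \eqref{glob} if and only if its data converge strongly to $(Pu_0,0)$.
\end{corollary}
\begin{proof}
Use case (a). For the converse, note that $U^\eps(0)=Pu_0$.
\end{proof}

Case (b) gives convergence of the whole family. It holds if $c(x,u,0)$ is uniformly Lipschitz in $u$ and $V\in L^2(0,T;L^\infty(\R^d\times\G))$. It also covers every semilinear limit, however degenerate.

\begin{corollary}\label{semi}
Suppose that $a_0=a(x,u,0)$ and $b_0=b(x,u,0)$ do not depend on $u$. For every real $u_0\in\cH$ the limit system has a solution with datum $u_0$, and \eqref{glob} holds whenever $W_\eps(0)\to(u_0,0)$.
\end{corollary}
\begin{proof}
Condition (b) holds with $\kappa=0$, so only existence is needed. By (H.4), $a_0$ has a bounded coercive inverse on $L^2$. Substitute $V_\omega=a_0^{-1}(g(x,U,0)_\omega-M^{21}U_\omega)$ in \eqref{L2}. For $y=\sum U_\omega$ and the real elements of $\cV=\bigoplus\cV_\omega\subset\cH$, this gives $y'+\mathcal Ay=\mathcal F(y)$, where
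$$\langle\mathcal Ay,\phi\rangle=\sum_\omega\big(\langle a_0^{-1}M^{21}y_\omega,\cB\phi_\omega\rangle+\langle b_0a_0^{-1}M^{21}y_\omega,\phi_\omega\rangle\big).$$
Here $y_\omega,\phi_\omega$ are the components in $\cV_\omega$. The operator $\mathcal A$ is as in Theorem \ref{Li}, and $\mathcal F:\cH\to\cV'$ is Lipschitz. The contraction principle in $C([0,\tau];\cH)$ applies with $\tau$ independent of the datum.
\end{proof}

\subsection{Necessity of the compactness condition}
\begin{theorem}\label{nec}
Suppose that \eqref{sys} has a solution for every $\eps$ and every real datum in $L^2$. Consider all sequences of solutions with $\eps\to0$ and data bounded in $L^2$.
\begin{itemize}
\item[\bf(i)] Each of them has a subsequence satisfying \eqref{loc}, for some solution of the limit system, if and only if (K) holds.
\item[\bf(ii)] Each of them is relatively compact in $L^2_{loc}$ if and only if (K) holds and $\Lambda\subset\{0\}$.
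\end{itemize}
\end{theorem}
\begin{proof}
Sufficiency is Theorem \ref{local}. Conversely, either property implies \eqref{high} along a subsequence. We show that this is impossible when (K) fails.

If (K) fails, there are a quasimode sequence $X_n\wto X$, a real cutoff $\chi$ and $\gamma>0$ with $\|\chi(X_n-X)\|\ge\gamma$. Since $K_mX_n=K_mX+\chi(X_n-X)+o(1)$ and the second term tends weakly to zero, $\liminf_n\|K_mX_n\|\ge\gamma$ for every $m$.

Choose $\eps_n\to0$ with $\cN_{\eps_n,\omega_n}(X_n)$ bounded. Let $\Xi_n^1,\Xi_n^2$ be the real and imaginary parts of $e^{i\omega_nt/\eps_n}X_n$. They solve \eqref{lin}, with $u,v,f,h$ bounded in $L^\infty(0,T;L^2)$. Let $W_n^j$ solve \eqref{sys} with $\eps=\eps_n$ and datum $\Xi_n^j(0)$. The difference $W_n^j-\Xi_n^j=(u',\eps_nv')$ is bounded in $L^\infty(0,T;L^2)$ and solves \eqref{lin} with
$$(f,h)=c(x,W_n^j)v'+O(1)\quad\text{in }L^\infty(0,T;L^2).$$
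By \eqref{E} and (H.4),
$$\tfrac12\tfrac d{dt}\|W_n^j-\Xi_n^j\|^2\le-\lambda\|v'\|^2+C(1+\|v'\|)\le C .$$
Hence $\|K_m(W_n^1+iW_n^2)(t)\|\ge\|K_mX_n\|-C\sqrt t$, with $C$ independent of $m$ and $n$. For each $m$ and all large $n$, this is at least $\gamma/2$ on a fixed interval $[0,\tau]$. So $W_n^1$ and $W_n^2$ cannot both satisfy \eqref{high} along a common subsequence.

It remains to exclude $0\ne\omega\in\Lambda$ in (ii). Take a fixed real datum $(u_0,0)$ with $u_0$ not orthogonal to $\cH_\omega$. In Proposition \ref{weak}, $U_\omega$ is continuous and $U_\omega(0)\ne0$. But if $u_\eps$ converged in $L^2_{loc}$, the Riemann--Lebesgue lemma would give $U_\omega=0$.
\end{proof}

\subsection{The Shizuta--Kawashima condition}
\begin{proposition}\label{SK}
Let $A\in OPS^1$ have principal symbol $A_1$. Then (K) follows from
\begin{itemize}
\item[\bf(SK)] for all $x$ and all $\xi\ne0$, no eigenvector of $A_1(x,\xi)$ lies in $\C^k\times\{0\}$.
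\end{itemize}
\end{proposition}
\begin{proof}
Let $X_n$ be a quasimode sequence. Passing to a subsequence, we may apply Lemma \ref{V}(ii). Then $Y_n=X_n-X\wto0$, $Y_n^{II}\to0$, and $G_n'=(A+i\omega_n)Y_n$ is bounded. Let $\mu$ be the measure of Theorem \ref{Hm}. If $\mathcal P\in OPS^{-1}$ has compactly supported kernel, it is compact, so
$$((\mathcal PA+A^*\mathcal P)Y_n,Y_n)=(\mathcal PG_n',Y_n)+(\mathcal PY_n,G_n')\to0 .$$
The terms in $\omega_n$ have cancelled. Modulo a compact operator, $\mathcal PA+A^*\mathcal P\in OPS^0$ has compactly supported kernel. The principal symbol of $\mathcal P$ is arbitrary, so $A_1\mu+\mu A_1^*=0$.

Thus, almost everywhere, the range of the density $d\mu/d(\tr\mu)$ is invariant under $A_1$. It lies in $\C^k\times\{0\}$ because $Y_n^{II}\to0$. A nonzero invariant subspace contains an eigenvector, so (SK) gives $\mu=0$.
\end{proof}

The conditions \eqref{DM}, the second read on the principal symbol, imply (SK), $\Lambda=\{0\}$ and $P=I$. The data in \cite{DM} are $(u_0,\eps v_0)$ with $u_0,v_0\in L^2$ fixed. Remark \ref{compare} and Corollary \ref{iff} therefore give the following.

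\begin{corollary}\label{corDM}
Under the hypotheses of \cite{DM}, along a subsequence, $u_\eps\to U$ in $C([0,T];L^2(\R^d))$ and $v_\eps\to V$ strongly in $L^2(\R^d\times(0,T))$.
\end{corollary}

\section{Systems with constant coefficients}
In this section $A=\sum_jA^j\partial_j$ with constant matrices $A^j$, and $A(\xi)=i\sum_jA^j\xi_j$. The symmetrizer is a Fourier multiplier whose symbol $R(\xi)$ is continuous and homogeneous of degree zero for $\xi\neq0$, with $R(\xi)A(\xi)$ skew-Hermitian. The nonlinear terms may still depend on $x$.

\subsection{An exact criterion}
In analogy with the localizations at infinity of a polynomial \cite[Chapter X]{Ho2}, we call \emph{localization} any limit $\cL$, in the Grassmannian of $\C^N\times\C^N$, of the graphs $\cL_n$ of matrices $A(\xi_n)+i\omega_n$ with $|\xi_n|\to\infty$ and $\omega_n\in\R$. We put
$$\cL^I=\{(\phi,\psi)\in\C^k\times\C^k:\ ((\phi,0),(\psi,h))\in\cL\text{ for some }h\}.$$

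\begin{theorem}\label{const}
One has $\Lambda\subset\{0\}$, and (K) is equivalent to the following condition.
\begin{itemize}
\item[\bf(L)] For every localization $\cL$ there is $\eta\in\R^d$ such that $(\phi,-M^{11}(\eta)\phi)\in\cL^I$ only for $\phi=0$.
\end{itemize}
\end{theorem}
\begin{proof}
If $\omega\in\Lambda$, the polynomial $\det(M^{11}(\xi)+i\omega)$ vanishes on a set of positive measure. It then vanishes at $\xi=0$, so $\omega=0$.

Suppose that (L) fails for $\cL=\lim\cL_n$. On a ball of values of $\eta$ where the rank of the relevant linear system is constant, choose bounded continuous $\phi(\eta)\neq0$ and $h(\eta)$ with
$$\big((\phi(\eta),0),(-M^{11}(\eta)\phi(\eta),h(\eta))\big)\in\cL .$$
Project this vector orthogonally onto $\cL_n$, and let $\widehat X_n(\xi_n+\eta)\in\C^N$ be the first entry of the projection. Set $\widehat X_n=0$ elsewhere. Uniformly on the ball,
$$\widehat X_n(\xi_n+\eta)\to(\phi,0),\qquad(A(\xi_n+\eta)+i\omega_n)\widehat X_n(\xi_n+\eta)\to(0,h+M^{21}(\eta)\phi).$$
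So $X_n$ is a quasimode sequence, and $e^{-i\xi_n\cdot x}X_n$ has a nonzero strong limit. Thus (K) fails.

Now assume (L). The property required of $\eta$ is the injectivity of a matrix which is affine in $\eta$, so it holds for almost every $\eta$. Let $\chi$ be a Schwartz function with compactly supported Fourier transform and with $|\chi|\ge1$ on a given ball. We claim that for each $\delta>0$ there is $m$ such that
\begin{equation}\label{cube}
\|\chi X\|\le\delta\,\cN_{\eps,\omega}(X)
\end{equation}
whenever $\eps<1/m$, $\omega\in\R$, and $\widehat X$ is supported in a cube $j+[0,1]^d$ with $j\in\mathbb Z^d$, $|j|>m$.

Otherwise there is a quasimode sequence $X_n$, with spectra in such cubes, with $|j_n|\to\infty$ and $\|\chi X_n\|\ge\delta$. Along a subsequence the graphs $\cL_n$ of $A(j_n)+i\omega_n$ tend to some $\cL$, while $\widehat X_n(j_n+\cdot)\wto(\phi,0)$ and $\widehat G_n(j_n+\cdot)\wto(0,h)$. The pair $(\widehat X_n,\widehat G_n-A(\eta)\widehat X_n)$, evaluated at $j_n+\eta$, lies in $\cL_n$. Hence $(\phi(\eta),-M^{11}(\eta)\phi(\eta))\in\cL^I$ almost everywhere, and $\phi=0$. The functions $e^{-ij_n\cdot x}X_n$ then tend weakly to zero and have spectrum in a fixed cube. So $\chi X_n\to0$, a contradiction.

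Finally, split an arbitrary quasimode sequence as $X_n=\sum_jX_n^j$ according to these cubes. The spectra of the functions $\chi X_n^j$ have bounded overlap, and $\cN^2$ is additive over the cubes. By \eqref{cube}, $\limsup_n\|\chi\sum_{|j|>m}X_n^j\|\le C\delta$. The remaining sum is bounded in $H^1$, and (K) follows.
\end{proof}

\subsection{An ellipticity condition}
\begin{corollary}\label{ell}
Condition (K) holds if
\begin{equation}\label{ker}
\ker M^{11}(\xi)\cap\ker M^{21}(\xi)=\{0\}\qquad\text{for all }\xi\ne0 .
\end{equation}
In that case, for bounded data, a subsequence of $u_\eps$ converges in $L^2_{loc}$ to a solution of \eqref{par}. If $M^{11}(\xi)$ has constant rank for $\xi\ne0$, then (K) is equivalent to \eqref{ker}.
\end{corollary}
\begin{proof}
Let $\cL$ be a localization. We may assume that $(\xi_n,\omega_n)/|(\xi_n,\omega_n)|\to(\xi_0,\sigma)$ and $R(\xi_n)\to R^\infty$. If $(\phi,\psi)\in\cL^I$, then $(A(\xi_0)+i\sigma)(\phi,0)=0$. When $\sigma=0$, \eqref{ker} gives $\phi=0$, and (L) holds for $\cL$.

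When $\sigma\neq0$, take $\eta=s\xi_0$ with $s\in\R$. The relation in (L) then implies $(\phi,is\sigma\phi)\in\cL^I$. Skew-symmetry passes to the limit, so
$$(R_{11}^\infty\psi,\phi')+(R_{11}^\infty\phi,\psi')=0\qquad\text{for }(\phi,\psi),(\phi',\psi')\in\cL^I .$$
Solutions $\phi$ belonging to different values of $s$ are therefore orthogonal for $R_{11}^\infty$. At most $k$ values of $s$ admit $\phi\neq0$, and (L) holds again.

Conversely, suppose that the rank is constant and that $A(\xi_0)(\phi,0)=0$ with $\xi_0\neq0$, $\phi\ne0$. Let $\cL$ be a limit of the graphs of $A(n\xi_0)$. Given $\eta$, let $\phi_n$ be the orthogonal projection of $\phi$ onto $\ker M^{11}(n\xi_0+\eta)$. Then $\phi_n=\phi+O(1/n)$. So $A(n\xi_0)(\phi_n,0)$ is bounded, and its first block is $-M^{11}(\eta)\phi_n$. Hence $(\phi,-M^{11}(\eta)\phi)\in\cL^I$ for every $\eta$, and (L) fails.
\end{proof}

\section{Examples and a counterexample}
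\subsection{Three systems outside the earlier theory}
Here $R=I$ and $b=g=E=0$. The matrix $a(x,W)$ is bounded, continuous and uniformly positive.

\emph{A constrained limit.} Let $d=3$, $u=(\pi,w)\in\R\times\R^3$, and consider Maxwell's equations with divergence cleaning,
$$\pi_t+\tfrac1\eps\dive w=0,\qquad w_t+\tfrac1\eps(\nabla\pi+\curl z)=0,\qquad z_t-\tfrac1\eps\curl w=-\tfrac1{\eps^2}az .$$
Both conditions \eqref{DM} fail, and $k>N/2$. Condition (SK) fails as well, since the longitudinal waves are undamped. But \eqref{ker} holds. For arbitrary $L^2$ data, a subsequence of $u_\eps$ converges in $L^2_{loc}$ to $(0,w)$, where
$$w_t+\curl(a^{-1}\curl w)=0,\qquad\dive w=0,$$
and $w(0)$ is the solenoidal part of the datum.

\emph{A subelliptic limit.} Let $d=2$, $k=1$, $M^{11}=0$, $M^{22}=0$, $M^{21}=(\partial_1,\sin x_1\,\partial_2)^T$ and $M^{12}=-(M^{21})^*$. Again (SK) fails. A quasimode sequence satisfies
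$$i\omega_n\big(\|X_n^I\|^2-\|X_n^{II}\|^2\big)=(G_n^I,X_n^I)+(X_n^{II},G_n^{II})\to0 .$$
Along a subsequence, either $X_n\to0$ or $\omega_n\to0$. In the second case $M^{21}X_n^I$ is bounded, and H\"ormander's estimate \cite{Ho} bounds $X_n^I$ in $H^s_{loc}$ for some $s>0$. Thus (K) holds.

\emph{Persistent oscillations.} Let $k=2$, $M^{11}=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $M^{21}=\nabla$, $M^{12}=\dive$ and $M^{22}=0$. Then (SK) holds, $\Lambda=\{\pm1\}$ and $P=I$. For data $(u_0,\eps v_0)$ we obtain \eqref{glob} along a subsequence, and the limit system is averaged over the rotations of $u$.

\subsection{Loss of compactness for fixed data}
The proof of Theorem \ref{nec} uses oscillating data. We now show that, without (K), oscillations can also develop from fixed data.

\begin{theorem}\label{counter}
There is a system \eqref{full} with $d=2$, with $A$ symmetric hyperbolic of constant coefficients, $M^{11}=0$, $B=(0,-z)$, $E=0$, and with a smooth $D=D(W)$ all of whose derivatives are bounded, for which the following holds.
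\begin{itemize}
\item[\bf(i)] It satisfies (H.1)--(H.4), and every hypothesis of \cite{DM} except (B.2).
\item[\bf(ii)] For certain data $(u_0,\eps v_0)$, with $u_0,v_0$ compactly supported and in $L^q$ for all $q<\infty$, no sequence $u_{\eps_n}$ with $\eps_n\to0$ converges in $L^2_{loc}(\R^2\times[0,1])$. Moreover, no weak limit point solves the limit system.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1: the system.} Fix $\beta\in C_c^\infty(\R)$ with $\beta\ge0$ and $\beta=1$ on $[0,1]$. Put $\gamma(s,m)=\beta(s)\beta(m)e^{-1/\sqrt s}\sin(m/s)$ for $s>0$, and $\gamma(s,m)=0$ for $s\le0$. Then $\gamma\in C_c^\infty(\R^2)$. With $u=(y,w,r,p,m)$ and $z=(z_1,z_2)$, consider
$$\left\{\begin{aligned}
&y_t+\tfrac1\eps\partial_1z_1=w_t=\tfrac1\eps\big(z_2\beta(z_2)\tanh(y+w)+\gamma(z_2,m)\big),\\
&r_t=\tfrac1\eps z_2\beta(z_2)\tanh^2w,\qquad p_t=m_t=0,\\
&\partial_tz_1+\tfrac1\eps\partial_1y=-\tfrac1{\eps^2}z_1,\qquad\partial_tz_2=-\tfrac1{\eps^2}z_2+\tfrac1\eps p .
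\end{aligned}\right.$$
Assertion (i) holds with $R=I$, and solutions exist and are unique.

Let $\mu_n=2^{-(n+2)^2}$ and $I_n=(\mu_n,2\mu_n)$ for $n\ge0$. Take $p=2^n$ on $I_n\times(0,1)$ and $m=x_2$ on $I_0\times(0,1)$, both zero elsewhere. Initially let $y=w=r=z_1=0$ and $z_2=\eps p$. Then $z_2=\eps p$ for all times, and the solution vanishes for $x_2\notin(0,1)$. For $x_2\in(0,1)$ we are left with a problem in the variable $x=x_1$:
\begin{equation}\label{oneD}
w_t=p\,\beta(\eps p)\tanh(y+w)+s\,\delta_\eps\mathbf 1_{I_0},\qquad y(t)=\int_0^tk_\eps(t-t')*w_t(t')\,dt' .
\end{equation}
Here $s=\sin(x_2/\eps)$, $\delta_\eps=\eps^{-1}e^{-1/\sqrt\eps}$, and $k_\eps$ is the kernel of the telegraph equation \cite{Go},
$$k_\eps=e^{-t/2\eps^2}\Big(\frac12+\eps^2\partial_t\Big)\Big[\frac1{2\eps}\,\mathcal I_0\Big(\frac{\sqrt{t^2-\eps^2x^2}}{2\eps^2}\Big)\mathbf 1_{\eps|x|<t}\Big].$$
The modified Bessel function $\mathcal I_0$ is increasing and satisfies $\mathcal I_0(\rho)\ge C^{-1}e^\rho(1+\rho)^{-1/2}$. So $k_\eps$ is a nonnegative measure. Since $\sqrt{t^2-\eps^2x^2}\ge t-\eps^2x^2/t$, there is an absolute constant $c_0\in(0,1)$ with
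$$k_\eps(x,t)\ge c_0\qquad\text{for }\max(\eps^2,x^2)<t\le1 .$$
Picard iteration on $w_t$ in \eqref{oneD} shows that the solution is odd in $s$, and that $w_t,w,y\ge0$ when $s\ge0$.

\emph{Step 2: two lower bounds.} Let $s\ge\frac12$. Suppose that $\tau\ge\eps^2$ and $I_n\cup I_{n'}\subset(0,\sqrt\tau)$. The bound on the kernel gives
\begin{equation}\label{spread}
y\ge c_0\int_{I_{n'}}w(x,t_0)\,dx\qquad\text{on }I_n\times[t_0+\tau,1].
\end{equation}
Suppose next that $2^n\eps\le1$ and that $y\ge\eta$ on $I_n\times[t_1,1]$, where $0<\eta\le1$. There $w_t\ge2^n\tanh(w+\eta)$. Since $\int_0^1\coth(w+\eta)\,dw\le\log(4/\eta)$,
\begin{equation}\label{grow}
w\ge1\qquad\text{on }I_n\times[t_1+2^{-n}\log(4/\eta),1].
\end{equation}

\emph{Step 3: the cascade.} Let $\eps$ be small, with $2^{-J-1}<\eps\le2^{-J}$. At time $\frac18$ we have $w\ge\delta_\eps/16$ on $I_0$. By \eqref{spread} with $\tau=\frac18$, $y\ge c_0\delta_\eps/256$ on $I_J\times[\frac14,1]$. By \eqref{grow}, $w\ge1$ on $I_J$ from the time $\frac14+2\eps(C+\eps^{-1/2})\le\frac12$ onwards.

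Now let $n<J$, and suppose that $w\ge1$ on $I_{n+1}$ at some time. Apply \eqref{spread} with $\tau=2^{-n}$, and then \eqref{grow} with $\eta=c_0\mu_{n+1}$. We get $w\ge1$ on $I_n$ after a further time at most $C2^{-n}(n+1)^2$. Fix $n_0$, independent of $\eps$, so that these times sum to at most $\frac14$ over $n\ge n_0$. Then $w\ge1$ on $I_{n_0}\times[\frac34,1]$.

\emph{Step 4: conclusion.} Let $\Omega=I_{n_0}\times(0,1)\times(\frac34,1)$. By oddness, $|w_\eps|\ge1$ on the part of $\Omega$ where $|\sin(x_2/\eps)|\ge\frac12$. The measure of this part tends to $\frac23|\Omega|$. On the other hand, $w_\eps$ is bounded in $L^2$, and within the strip $0<x_2<1$ it changes sign under the shift $x_2\mapsto x_2+\pi\eps$. Hence $w_\eps\wto0$, and no subsequence converges strongly.

Finally, $\partial_tr_\eps\ge0$ and $\liminf\int_\Omega\partial_tr_\eps>0$. Every weak limit therefore has $w=0$ and $r_t\ne0$. This violates the limit equation $r_t=p\tanh^2w$.
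\end{proof}

\begin{remark}
In this example the limit system has the stationary solution $y=w=r=0$, with flux $V=(0,p)\in L^\infty(0,T;L^q)$ for all $q<\infty$. So in the condition $V\in L^2(0,T;L^\infty)$, stated after Corollary \ref{iff}, the space $L^\infty$ cannot be replaced by any $L^q$ with $q<\infty$.
\end{remark}

\end{document}
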